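\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\maG}{\mathcal G}
\newcommand{\maH}{\mathcal H}
\newcommand{\maK}{\mathcal K}
\newcommand{\maO}{\mathcal O}
\newcommand{\maU}{\mathcal U}
\newcommand{\maW}{\mathcal W}
\newcommand{\mfkg}{\mathfrak g}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\pullback}{^{\downarrow\downarrow}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Desingularization and Lie's third theorem]{Desingularization of Lie algebroids and Lie's third theorem}
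\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nistor proved that the desingularization $[[A:L]]$ of an integrable Lie algebroid $A$ along a tame submanifold $L$ is integrable. We give a necessary and sufficient condition for the integrability of $[[A:L]]$ that assumes neither that $L$ is tame nor that $A$ is integrable. We then prove that every regular Lie algebroid becomes integrable after a single desingularization, along a submanifold of codimension two that depends only on the leaves. The codimension cannot be raised. For arbitrary Lie algebroids the corresponding statement is false, even if any finite number of desingularizations is allowed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A\to M$ be a Lie algebroid over a manifold with corners, let $L\subset M$ be a submanifold, and let $r_L$ be the distance to $L$. The sections $r_L\xi$, $\xi\in\Gamma(A)$, generate a Lie algebroid $[[A:L]]$ over the blow-up $[M:L]$, called the \emph{desingularization} of $A$ along $L$. The main theorem of Nistor \cite{Nistor} starts from a Lie groupoid $\maG$ with Lie algebroid $A$ and an $A$-tame submanifold $L$. It produces a Lie groupoid $[[\maG:L]]$ with Lie algebroid $[[A:L]]$ that agrees with $\maG$ away from $L$. Debord and Skandalis \cite{DS} removed the tameness assumption by blowing up Lie groupoids along Lie subgroupoids; see also \cite{GL,Obster}. These constructions need the groupoid $\maG$, which may not exist, since Lie's third theorem fails for Lie algebroids \cite{AM,CF}.

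In this paper we do without $\maG$, and we show that desingularization can remove the obstructions to Lie's third theorem. Our results are the following.
\begin{enumerate}[(a)]
\item For arbitrary $A$ and $L$, the Lie algebroid $[[A:L]]$ is integrable if, and only if, the lengths of the non-zero monodromy vectors of $A$ over the interior of $M\smallsetminus L$ are bounded below, locally on $M$, by a positive multiple of $r_L$ (Theorem \ref{thm.criterion}).
\item If $L$ is tame, then \emph{every} Lie groupoid integrating $A$ over $M\smallsetminus L$ extends to one integrating $[[A:L]]$. For tame $L$ of codimension at least three, Nistor's theorem has a converse (Theorem \ref{thm.tame}).
\item \emph{Every regular Lie algebroid has an integrable desingularization $[[A:L]]$}, with $L$ of codimension two (Theorem \ref{thm.main}). Here regular means that the anchor has constant rank. The same $L$ works for all Lie algebroids with the given leaves.
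\item In (c), one can neither raise the codimension, nor require $L$ to be tame, nor allow all Lie algebroids. In fact, every manifold of dimension at least three carries a Lie algebroid that remains non-integrable after any finite sequence of desingularizations (Section \ref{sec.examples}).
\end{enumerate}

The proofs have two ingredients. The first is a criterion for extending a Lie groupoid from a dense, open, invariant set. Its construction follows the pattern of the holonomy groupoids of Debord \cite{Debord} and of Androulidakis and Zambon \cite{AZ}, which are smooth for projective singular subalgebroids of an integrable Lie algebroid. We replace the ambient groupoid used there by a lower bound. For a non-integrable ambient algebroid, Tribouillard and Zambon \cite{TZ} have constructed holonomy groupoids as topological groupoids.

The second ingredient is topological. By the theorem of Crainic and Fernandes \cite{CF}, the obstructions to integrability are carried by $2$-spheres in the leaves. We construct one embedded submanifold of codimension two that meets all the essential ones. The chain substitution used for this goes back to Antoine \cite{Antoine} and, in higher dimensions, to Daverman and Edwards \cite{DE}. We combine it with a procedure that cuts every sphere in the complement into small pieces along disjoint circles. A different way of removing the obstructions, by enlarging a transitive algebroid, is studied by Androulidakis and Antonini \cite{AA}.

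Section \ref{sec.prelim} recalls desingularizations and monodromy. Sections \ref{sec.ext} and \ref{sec.thin} develop the two ingredients and are independent of each other. Section \ref{sec.main} contains the proofs of (a)--(c). The last section proves (d) and gives two positive results for singular Lie algebroids.

\subsection*{A note on notation and terminology}
We follow \cite{Nistor}. Manifolds are second countable and may have corners, and $M^\circ$ is the interior of $M$. They are Hausdorff, except for spaces of arrows. The domain and range maps of a Lie groupoid are $d$ and $r$, and $d$ is locally a projection $\RR^k\times O\to O$. The fibers of $d$ are Hausdorff, and $\maG^0$ is the open subgroupoid formed by their components through the units. All anchors $\varrho$ are tangent to the faces, as is necessary for integrability. A set is \emph{invariant} if it is a union of leaves.

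Each Lie algebroid carries an auxiliary metric. For functions on a subset $V$ of the base, $f\gtrsim g$ means that for each compact subset $K$ \emph{of the whole base} there is $c>0$ with $f\ge cg$ on $K\cap V$. We set $\inf\emptyset=\infty$.

\section{Preliminaries on Lie algebroids}\label{sec.prelim}

\subsection{Desingularization}
A \emph{center} in $M$ is a closed submanifold $L$ of positive codimension that is locally given by the vanishing of some coordinates of a chart $[0,1)^k\times(-1,1)^{n-k}$. Let $\kappa:[M:L]\to M$ be the blow-down map of the real (spherical) blow-up. It is smooth and proper. Let $r_L\ge0$ be a defining function of $\kappa^{-1}(L)$.

If a vector field $X$ is tangent to the faces of $M$, then polar coordinates show that $r_LX$ lifts to a vector field tangent to the faces of $[M:L]$. In particular, $X(r_L)$ is smooth on $[M:L]$. The formula
\[
[r_L\xi,r_L\eta]=r_L^2[\xi,\eta]+\varrho(\xi)(r_L)\,r_L\eta-\varrho(\eta)(r_L)\,r_L\xi
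\]
therefore defines a Lie algebroid $[[A:L]]$ for every center $L$. As a vector bundle it is $\kappa^*A$, and multiplication by $r_L$ identifies it with $A$ over the invariant set $M\smallsetminus L$. The same formula defines a Lie algebroid $fA\to M$ for every smooth function $f$ with nowhere dense zero set.

The center $L$ is \emph{$A$-tame} if it has a tubular neighborhood $\pi:U\to L$ such that
\[
A|_U\simeq\pi\pullback C:=\{(c,Y)\in C\times TU:\ \varrho(c)=\pi_*Y\}
\]
for some Lie algebroid $C\to L$. When $M$ has no boundary, this is equivalent to $L$ being transverse to the anchor \cite{BLM}.

\subsection{Monodromy}
Let $A\to V$ be a Lie algebroid over a manifold without boundary. Let $\maO_x$ be the leaf through $x$, let $\mfkg_x=\ker\varrho_x$, and let $G_x$ be the simply connected Lie group of $\mfkg_x$. Crainic and Fernandes define a homomorphism $\partial:\pi_2(\maO_x,x)\to G_x$, natural under isomorphisms and under inclusions of open subsets of $V$. Put
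\[
N_x=\{v\in Z(\mfkg_x):\ \exp v\in\operatorname{im}\partial\},\qquad
\nu_A(x)=\inf\{|v|:\ 0\ne v\in N_x\}.
\]

\begin{theorem}[Crainic--Fernandes \cite{CF}]\label{thm.CF}
The Lie algebroid $A\to V$ is integrable if, and only if, $\nu_A\gtrsim1$. In that case, $N_x$ consists of the central $v\in\mfkg_x$ such that $\exp v=1_x$ in the $d$-simply connected Lie groupoid of $A$.
\end{theorem}

\begin{example}\label{ex.twist}
Let $F\subset TV$ be a foliation and let $\omega$ be a leafwise closed $2$-form with values in $\RR^m$. We write $F\oplus_\omega\RR^m$ for the Lie algebroid with bracket
\[
[(X,u),(Y,v)]=([X,Y],\,Xv-Yu+\omega(X,Y)).
\]
Here $N_x$ is the group of periods of $\omega$ on $\pi_2(\maO_x)$ \cite{CF}.
\end{example}

For a Lie groupoid $\maH$, we shall use the related function
\[
\ell_\maH(x)=\inf\{|v|:\ 0\neq v\in\mfkg_x,\ \exp v=1_x\text{ in }\maH\}.
\]

\begin{lemma}\label{lem.compare}
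Let $A\to M$ be a Lie algebroid, let $V\subset M^\circ$ be open, and let $\maH$ integrate $A|_V$. Then $\ell_\maH\le\nu_{A|_V}$. If $\maH$ is $d$-simply connected, then $\ell_\maH\gtrsim\min(\nu_{A|_V},1)$.
\end{lemma}

\begin{proof}
The $d$-simply connected groupoid maps to $\maH$, which gives the first inequality. The brackets of the Lie algebras $\mfkg_x$ are given by the structure functions of $A$, so they are bounded over compact subsets of $M$. If $\exp v=1_x$ and $\|\ad_v\|<2\pi$, then $e^{\ad_v}=1$ forces $\ad_v=0$. In the $d$-simply connected case, this gives $v\in N_x$.
\end{proof}

\section{Extension of Lie groupoids}\label{sec.ext}

Throughout this section, $B\to N$ is a Lie algebroid, $V\subset N$ is dense, open and invariant, and $\maH\tto V$ is a Lie groupoid integrating $B|_V$. An \emph{extension} of $\maH$ is a Lie groupoid over $N$ that integrates $B$ and restricts to $\maH$ over $V$.

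\begin{theorem}\label{thm.ext}
The groupoid $\maH$ has an extension if, and only if, $\ell_\maH\gtrsim1$. In that case there is a canonical extension $\overline\maH$. For any extension $\maK'$, the identity of $\maH^0$ extends to a surjective morphism $\maK'^0\to\overline\maH{}^0$ that is a local diffeomorphism. This morphism is an isomorphism if $\maK'$ is Hausdorff.
\end{theorem}

\subsection{Families of bisections}
A bisection of $\maH$ is a section $\sigma$ of $d$ such that $\bar\sigma=r\circ\sigma$ is a diffeomorphism. Bisections form a group under $(\sigma'\sigma)(y)=\sigma'(\bar\sigma y)\sigma(y)$.

For $\xi\in\Gamma_c(N;B)$, the flow of $\varrho(\xi)$ is complete and preserves $V$. Hence the right invariant vector field of $\xi$ on $\maH$ is complete, and its time one flow defines a bisection $e^\xi$. Let $\mathsf S$ be the group generated by these bisections. For $\sigma\in\mathsf S$, conjugation by $\sigma$ induces an automorphism $\Ad(\sigma)$ of $B|_V$ covering $\bar\sigma$. Both extend smoothly over $N$, because $\Ad(e^\xi)$ is the time one flow of the derivation $[\,\cdot\,,\xi]$ of $B$.

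A \emph{word} is a map $w:\RR^a\to\mathsf S$ of the form $w(t)=e^{\xi_1(t)}\cdots e^{\xi_m(t)}$, with $\xi_i:\RR^a\to\Gamma_c(N;B)$ affine. By the variation of constants formula, the derivative of $t\mapsto w(t)(y)$ in the direction $h$ is given by the right invariant vector field of the section
\[
\Theta_w(t)h=\sum_i\Ad\big(e^{\xi_1(t)}\cdots e^{\xi_{i-1}(t)}\big)\int_0^1\Ad\big(e^{\lambda\xi_i(t)}\big)\,d\xi_i(h)\,d\lambda.
\]
This section is defined over all of $N$ and depends smoothly on $t$.

Fix $x_0\in N$ and sections $\eta_1,\dots,\eta_k\in\Gamma_c(N;B)$ forming a frame near $x_0$. Consider the word $E(s)=e^{s\cdot\eta}$. Since $\Theta_E(0)h=h\cdot\eta$, there are a ball $\Omega\ni0$ in $\RR^k$ and an open set $O\ni x_0$ such that
\[
\theta_{s,x}:\RR^k\to B_{\bar E(s)x},\qquad h\mapsto(\Theta_E(s)h)(\bar E(s)x),
\]
is invertible for $(s,x)\in\Omega\times O$.

\begin{lemma}\label{lem.factor}
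Let $w$ be a word with $w(t_0)=E(s_0)$, and let $(s_0,x)\in\Omega\times O$. There is a smooth map $T$ from a neighborhood of $(t_0,x)$ in $\RR^a\times N$ to $\Omega$ such that $T(t_0,y)=s_0$ and
\[
w(t)(y)=E(T(t,y))(y)\quad\text{whenever }y\in V.
\]
\end{lemma}

\begin{proof}
Put $t_\lambda=t_0+\lambda(t-t_0)$ and $\zeta_\lambda=\Theta_w(t_\lambda)(t-t_0)$. For $(t,y)$ near $(t_0,x)$, the solution of
\[
\dot s=\theta_{s,y}^{-1}\,\zeta_\lambda(\bar E(s)y),\qquad s(0)=s_0,
\]
exists for $0\le\lambda\le1$ and depends smoothly on $(t,y)$. Let $T(t,y)=s(1)$. If $y\in V$, then $E(s(\lambda))(y)$ and $w(t_\lambda)(y)$ are integral curves in $d^{-1}(y)$ of the right invariant field of $\zeta_\lambda$. They have the same initial point, so they coincide.
\end{proof}

\begin{lemma}\label{lem.inj}
If $\ell_\maH\gtrsim1$, then $\Omega$ and $O$ can be chosen so that $s\mapsto E(s)(y)$ is injective on $\Omega$ for every $y\in O\cap V$.
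\end{lemma}

\begin{proof}
We first show that $E(s)(y)=1_y$ implies $s=0$ when $(s,y)$ is close to $(0,x_0)$. We use the classical period bounding argument. The trajectory $\gamma$ of $X=\varrho(s\cdot\eta)$ through $y$ is $1$-periodic and stays in a fixed chart. Since $\int_0^1\dot\gamma=0$ and $\ddot\gamma=DX(\gamma)\dot\gamma$, we have
\[
\max|\dot\gamma|\le\max|\ddot\gamma|\le C|s|\max|\dot\gamma|.
\]
So $\gamma$ is constant for small $s$. Then $v=s\cdot\eta(y)$ lies in $\mfkg_y$, and $\exp v=E(s)(y)=1_y$. The lower bound on $\ell_\maH$ gives $v=0$, so $s=0$.

Now apply Lemma \ref{lem.factor} to $w(s,s')=E(s')^{-1}E(s)$ at the origin. For $y\in V$, the first step gives $T(s',s',y)=0$, and differentiation gives $\partial_sT(0,0,y)=\mathrm{id}$. By density, the latter also holds at $x_0$. So $T(\cdot,s',y)$ is injective on a fixed small ball for all $(s',y)$ near $(0,x_0)$. If $E(s)(y)=E(s')(y)$, then $w(s,s')(y)=1_y$. Hence $T(s,s',y)=0$ by the first step, and $s=s'$.
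\end{proof}

\subsection{Construction of the extension}

\begin{proof}[Proof of Theorem \ref{thm.ext}]
In any Lie groupoid integrating $B$, the map $(s,y)\mapsto E(s)(y)$ is a local diffeomorphism at $(0,x_0)$. It sends $(s,y)$ to $\exp v$ whenever $v=s\cdot\eta(y)\in\mfkg_y$. This proves necessity. Assume now that $\ell_\maH\gtrsim1$.

\emph{The groupoid.} For $x\in N$, let $I_x$ consist of those $\sigma\in\mathsf S$ for which
\begin{equation}\label{eq.Ix}
\sigma(y)=w(\tau(y))(y)\quad\text{for all }y\in V\text{ near }x,
\end{equation}
where $w$ is some word with $w(0)=1$ and $\tau$ is some smooth map, defined near $x$ in $N$, with $\tau(x)=0$. By continuity, $\bar\sigma x=x$. If $\sigma,\sigma'\in I_x$ and $\gamma\in\mathsf S$, then the values at $y$ of $\sigma'\sigma$, $\sigma^{-1}$ and $\gamma\sigma\gamma^{-1}$ are those of
\[
w'(\tau'(\bar\sigma y))\,w(\tau(y)),\qquad w(\tau(\bar\sigma^{-1}y))^{-1},\qquad\gamma\,w(\tau(\bar\gamma^{-1}y))\,\gamma^{-1}.
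\]
So $I_x$ is a subgroup and $\gamma I_x\gamma^{-1}=I_{\bar\gamma x}$. The pairs $[\sigma,x]:=(\sigma I_x,x)$ therefore form a groupoid $\maK\tto N$, with product $[\sigma',\bar\sigma x][\sigma,x]=[\sigma'\sigma,x]$.

\emph{The charts.} For $\sigma\in\mathsf S$ and $E,\Omega,O$ as in Lemma \ref{lem.inj}, define $c:\Omega\times O\to\maK$ by $c(s,x)=[\sigma E(s),x]$. The images of these maps cover $\maK$. We claim that, if $w$ is a word and $[w(t_0),x]=c(s_0,x)$, then there is a smooth map $T$ near $(t_0,x)$ with $T(t_0,x)=s_0$ such that
\begin{align}
w(t)(y)&=\big(\sigma E(T(t,y))\big)(y)&&\text{for }y\in V,\label{eq.one}\\
[w(t),y]&=c(T(t,y),y)&&\text{for all }y.\label{eq.two}
\end{align}
Replacing $w$ by $\sigma^{-1}w$, we may assume $\sigma=1$. Then $w(t_0)=E(s_0)\iota$ with $\iota\in I_x$, say $\iota(y)=w_1(\tau(y))(y)$. The word
\[
w_2(t,u)=w(t)\,w(t_0)^{-1}E(s_0)\,w_1(u)
\]
satisfies $w_2(t_0,0)=E(s_0)$ and $w(t)(y)=w_2(t,\tau(y))(y)$. Lemma \ref{lem.factor} now gives \eqref{eq.one}. To get \eqref{eq.two}, fix $(t,z)$ and put $s=T(t,z)$. By \eqref{eq.one}, the bisection $E(s)^{-1}w(t)$ satisfies \eqref{eq.Ix} near $z$, with the word $u\mapsto E(s)^{-1}E(s+u)$ and the map $y\mapsto T(t,y)-s$. So it lies in $I_z$, which proves the claim.

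If $c(t_0,x)=c(s_0,x)$, apply the claim to $w=\sigma E$. Equation \eqref{eq.one} and Lemma \ref{lem.inj} give $T(t_0,y)=t_0$ for $y\in V$, so $s_0=t_0$ by density. Thus each $c$ is injective. By \eqref{eq.two}, the transition maps have open domains and are smooth, so the maps $c$ form an atlas. Moreover, $(t,x)\mapsto[w(t),x]$ is smooth for every word $w$.

Products and inverses of words are words, so the structural maps are smooth. In each chart $d$ is the projection onto $O$. Hence $\maK$ is a $d$-connected Lie groupoid. It is second countable, since it is generated by countably many charts around the units and multiplication is open.

\emph{The Lie algebroid.} Let $y\in V$. Since $(s,y')\mapsto E(s)(y')$ is a local diffeomorphism into $\maH$, we have $I_y=\{\sigma:\sigma(y)=1_y\}$. So $[\sigma,y]\mapsto\sigma(y)$ identifies $\maK_V$ with an open, $d$-connected subgroupoid of $\maH$ containing the units, that is, with $\maH^0$. The charts with $\sigma=1$ give local vector bundle isomorphisms $B\to A(\maK)$, $\eta_i\mapsto\partial_{s_i}$, which are the identity over $V$. By density, they patch together and preserve anchors and brackets.

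We obtain $\overline\maH$ by gluing $\maK$ and $\maH$ along $\maH^0$. As $V$ is invariant, any two composable arrows lie in the same one of these two open pieces. So $\overline\maH$ is an extension.

\emph{The last assertions.} Each product $\sigma$ of exponentials has a counterpart $\sigma'$ in $\maK'$, and every element of $\maK'^0$ has the form $\sigma'(x)$. If $\sigma'(x)=1_x$, then the local diffeomorphism in the first paragraph of the proof shows that $\sigma\in I_x$. So $\sigma'(x)\mapsto[\sigma,x]$ is a well defined surjective morphism, and it is locally the identity in the above coordinates. If $\maK'$ is Hausdorff, letting $y\to x$ in \eqref{eq.Ix} gives $\sigma'(x)=1_x$ for $\sigma\in I_x$. The morphism is then injective.
\end{proof}

\begin{corollary}\label{cor.dense}
Let $V\subset N^\circ$ be dense, open and invariant. Then $B$ is integrable if, and only if, $\nu_{B|_V}\gtrsim1$.
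\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm.ext} and Lemma \ref{lem.compare}. Conversely, Theorem \ref{thm.CF} gives a $d$-simply connected integration of $B|_V$, and the same two results show that it extends.
\end{proof}

\section{Thin spheres}\label{sec.thin}

A \emph{circle system} is a finite union $\Sigma$ of disjoint smooth circles in $S^2$. Its \emph{pieces} are the closures of the components of $S^2\smallsetminus\Sigma$. The purpose of this section is to prove the following result.

\begin{theorem}\label{thm.thin}
Let $\maU$ be an open cover of a manifold $M$, and let $q\in\{1,2\}$. There is a center $L$ of codimension $q$, transverse to all faces, with the following properties.
\begin{enumerate}[(i)]
\item Each component of $L$ is compact and lies in a member of $\maU$.
\item For every continuous $f:S^2\to M\smallsetminus L$ there is a circle system each of whose pieces is mapped by $f$ into a member of $\maU$.
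\end{enumerate}
\end{theorem}

We first work in the unit sphere $S^n\subset\RR^{n+1}$, with the Euclidean distance.

\subsection{Chains}
Use coordinates $(t,z)$, $z=x+iy$, on $\RR\times\CC$. For $k\in\ZZ$, let $D_k$ be the closed disc of radius $2/3$ and center $(k,0)$ in the plane $\RR\times i^k\RR$. The union $C$ of the circles $\partial D_k$ is an infinite chain. It is the zero set of the function
\[
(\alpha(t)+x^2+iy)\,(\alpha(t-1)+y^2+ix),
\]
where $\alpha$ is smooth and $2$-periodic, equals $t^2-4/9$ for $|t|\le3/4$, and is positive for $3/4\le|t|\le1$. Zero is a regular value of this function.

\begin{lemma}\label{lem.chain}
Let $(t,z):S^2\to(\RR\times\CC)\smallsetminus C$ be continuous. There is a continuous $z':S^2\to\CC$ with $z'=z$ where $|z|\ge1$ and $|z'|=1$ where $|z|\le1$.
\end{lemma}

\begin{proof}
Let $\phi$ be a generic smooth map of a disc into the complement of $C$, with boundary in $\{|z|>2/3\}$. The sets $\phi^{-1}(D_k)$ are closed oriented curves in the disc, so their mutual intersection numbers vanish. Hence $\phi$ has intersection number zero with each segment
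\[
J_k=D_k\cap D_{k+1}=[k+\tfrac13,k+\tfrac23]\times\{0\}.
\]
Consider the proper curve that, for each $k$, follows half of $\partial D_k$ from $(k-\frac23,0)$ to $(k+\frac23,0)$ and then runs backwards along $J_k$. Its intersection number with $\phi$ is zero. It is properly homotopic to the axis inside $\{|z|\le2/3\}$, so the boundary of $\phi$ has winding number zero around the axis.

Every loop in $S^2$ bounds a disc. It follows that $z$ has a continuous argument on the open set $\{|z|>2/3\}\subset S^2$. Restrict this argument to $\{|z|\ge1\}$ and extend it to $\vartheta:S^2\to\RR$ by Tietze's theorem. Take $z'=\max(|z|,1)e^{i\vartheta}$.
\end{proof}

A \emph{regular zero set} is a set $g^{-1}(0)$, where $g:S^n\to\CC$ is smooth and has $0$ as a regular value. The next lemma is the form of the construction of \cite{DE} that we need.

\begin{lemma}\label{lem.necklace}
Let $Y$ be a regular zero set and let $\eta>0$. There is a regular zero set $Y'$ in the $\eta$-neighborhood of $Y$, with components of diameter less than $\eta$, such that every continuous map $S^2\to S^n\smallsetminus Y'$ is uniformly within $\eta$ of a continuous map $S^2\to S^n\smallsetminus Y$.
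\end{lemma}

\begin{proof}
Write $Y=g^{-1}(0)$ and let $h$ be one of the coordinates of $\RR^{n+1}$. Identify a neighborhood $\{|g|\le s_0\}$ of $Y$ with the product of $Y$ and a disc, so that $g$ is the second projection. Let $0<s<s_0$. By Sard's theorem, $\Phi=(a+h/s,\,g/s)$ is transverse to $C$ for some $a\in\RR$. Then $Y_1=\Phi^{-1}(C)$ is a regular zero set contained in $\{|g|<s\}$, and $h$ oscillates by at most $4s/3$ on each of its components.

If $f$ avoids $Y_1$, apply Lemma \ref{lem.chain} to $\Phi\circ f$. On $\{|g\circ f|\le s\}$, replace the second component of $f$ by $sz'$. The resulting map is continuous and avoids $Y$. Its distance from $f$ tends to $0$ with $s$, uniformly in $f$.

Each component of $Y_1$ lies in the tube around one component of $Y$. So strict upper bounds for the oscillation of the other coordinates on components persist if $s$ is small. We obtain $Y'$ by performing this step successively for all $n+1$ coordinates.
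\end{proof}

\begin{remark}\label{rem.flatten}
Let $g$ be a continuous real or complex function on a compact manifold. Suppose that $g$ maps each of finitely many disjoint compact sets to a set of diameter less than $a$. A partition of unity then gives a smooth $g'$ that is constant on each of these sets and satisfies $|g'-g|<a$.
\end{remark}

\begin{proposition}\label{prop.screen}
For each $\delta>0$ there is a compact submanifold $\Lambda_\delta\subset S^n$ of codimension two, with components of diameter less than $\delta$, that has the following property. If $f:S^2\to S^n\smallsetminus\Lambda_\delta$ is continuous and $g:S^n\to\CC$ has $1$-Lipschitz real and imaginary parts, then $g\circ f$ is at uniform distance less than $\delta$ from a nowhere vanishing continuous function.
\end{proposition}

\begin{proof}
Only those $g$ that vanish somewhere matter. By the Arzel\`a--Ascoli theorem, this family contains a finite $\delta/4$-net $g_1,\dots,g_m$. We construct disjoint regular zero sets $Y_1,\dots,Y_m$ with components of diameter less than $\delta/8$.

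Suppose $Y_1,\dots,Y_{j-1}$ are given. By Remark \ref{rem.flatten}, there is a smooth $g_j'$ with $|g_j'-g_j|<\delta/4$ that takes only finitely many values on their union. After adding a small constant, we may assume that $0$ is a regular value of $g_j'$ and is not one of these values. Apply Lemma \ref{lem.necklace} to the zero set of $g_j'$ and call the result $Y_j$. If $\eta$ is small enough, then $Y_j$ is disjoint from the earlier sets, and $g_j'\circ f$ is within $\delta/4$ of a nowhere vanishing function whenever $f$ avoids $Y_j$. Take $\Lambda_\delta=Y_1\cup\dots\cup Y_m$.
\end{proof}

\subsection{Cutting a sphere into small pieces}
A continuous map $F:S^2\to\RR^k$ is \emph{$\epsilon$-thin} if there is a circle system each of whose pieces has an image of diameter at most $\epsilon$.

\begin{proposition}\label{prop.thin}
Every continuous $f:S^2\to S^n\smallsetminus\Lambda_\delta$ is $25^{n+1}\delta$-thin.
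\end{proposition}

\begin{proof}
Let $F$ consist of the first $k$ coordinates of $f$, and let $v$ be the next coordinate. For $k=0$ the map $F$ is $\delta$-thin. It suffices to show that, if $F$ is $\epsilon$-thin with $\epsilon\ge\delta$, then $(F,v)$ is $25\epsilon$-thin.

\emph{Step 1: grouping the pieces.} Take a circle system for $F$, and add to it the boundary $c_0$ of a small open disc $\Delta$ inside one piece. For each circle $c$ of the system, let $D_c$ be the closed disc bounded by $c$ and disjoint from $\Delta$, and choose $p_c\in F(c)$.

Mark $c_0$. Recursively, the \emph{children} of a marked circle $c$ are the outermost circles $c'$ inside $D_c$ with $|p_{c'}-p_c|>4\epsilon$, and we mark them as well. For marked $c$, let $R_c$ be $D_c$ with the interiors of the discs of its children removed. The outer circle $c''$ of any piece in $R_c$ satisfies $|p_{c''}-p_c|\le4\epsilon$. Hence
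\begin{equation}\label{eq.five}
|F-p_c|\le5\epsilon\quad\text{on }R_c.
\end{equation}

\emph{Step 2: circles on which $v$ varies little.} For each marked $c$, apply Proposition \ref{prop.screen} to
\[
\big(|F-p_c|-2\epsilon\big)+i\,\epsilon\sin(v/\epsilon).
\]
We get a nowhere vanishing function $u_c+iw_c$ at distance less than $\epsilon$. We may take $u_c$ smooth, with $0$ as a regular value. Then $u_c<0$ on $c$ and $u_c>0$ on the children of $c$. So $R_c\cap\{u_c=0\}$ consists of circles in the interior of $R_c$. On each of them $w_c$ has constant sign. Thus $\sin(v/\epsilon)$ does not take both values $\pm1$ there, and $v$ oscillates by less than $2\pi\epsilon$.

Let $\Sigma'$ be the circle system formed by these circles, for all marked $c$. Its complement is the disjoint union of the open set $\Delta\cup(R_{c_0}\cap\{u_{c_0}<0\})$ and the open sets
\[
\big(R_c\cap\{u_c>0\}\big)\ \cup\bigcup_{c'\text{ child of }c}\big(R_{c'}\cap\{u_{c'}<0\}\big).
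\]
By \eqref{eq.five}, $F$ maps each of these into a ball of radius $10\epsilon$.

\emph{Step 3: cutting in the direction of $v$.} By Remark \ref{rem.flatten}, there is a smooth $v'$ with $|v'-v|<7\epsilon$ that is constant on each circle of $\Sigma'$. Choose $a$ so that $a+\epsilon\ZZ$ consists of regular values of $v'$ and avoids these constants. Then $\Sigma'\cup v'^{-1}(a+\epsilon\ZZ)$ is a circle system. On each of its pieces, the images of $F$ and $v$ have diameters at most $20\epsilon$ and $15\epsilon$. Since $20^2+15^2=25^2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.thin}]
Let $n=\dim M$. The cover $\maU$ has a refinement $\maW_0\cup\dots\cup\maW_n$ in which each family $\maW_i$ consists of disjoint, relatively compact open sets. Choose smooth functions $\chi_i$, supported in $\bigcup\maW_i$, with $\sum\chi_i^2=1$. They define a map $\chi:M\to S^n$. If $X\subset M$ is connected and $\chi(X)$ has diameter less than $(n+1)^{-1/2}$, then some $\chi_i$ has no zero on $X$. So $X$ lies in one member of $\maW_i$.

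Choose $\delta$ with $\epsilon:=25^{n+1}\delta<(n+1)^{-1/2}$. For $q=2$, let $\Lambda=\Lambda_\delta$. For $q=1$, let $\Lambda$ be the boundary of a tubular neighborhood of $\Lambda_\delta$ whose components have diameter less than $\delta$. A sphere avoiding this boundary either avoids $\Lambda_\delta$ or lies in one component of the neighborhood. In both cases, therefore, every map $S^2\to S^n\smallsetminus\Lambda$ is $\epsilon$-thin.

After a generic rotation of $\Lambda$, the restriction of $\chi$ to each open face of $M$, including the interior, is transverse to $\Lambda$. Then $L=\chi^{-1}(\Lambda)$ is a center. The first paragraph, applied to the components of $L$ and to the images under $f$ of the pieces for $\chi\circ f$, gives (i) and (ii).
\end{proof}

\section{Integration of desingularizations}\label{sec.main}

\subsection{The criterion}
In this section $A\to M$ is any Lie algebroid, and lengths are measured in $A$.

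\begin{theorem}\label{thm.criterion}
Let $L\subset M$ be a center.
\begin{enumerate}[(i)]
\item A Lie groupoid $\maH$ integrating $A|_{M\smallsetminus L}$ extends to a Lie groupoid over $[M:L]$ with Lie algebroid $[[A:L]]$ if, and only if, $\ell_\maH\gtrsim r_L$.
\item The Lie algebroid $[[A:L]]$ is integrable if, and only if, $\nu_{A|_{M^\circ\smallsetminus L}}\gtrsim r_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sets $M\smallsetminus L$ and $M^\circ\smallsetminus L$ are dense, open and invariant in $[M:L]$. For $y\notin L$, a vector $v\in A_y$ has length $|v|/r_L(y)$ in $[[A:L]]=\kappa^*A$. Since $\kappa$ is proper, the two statements follow from Theorem \ref{thm.ext} and Corollary \ref{cor.dense}.
\end{proof}

\begin{remark}\label{rem.recover}
If $\maG$ integrates $A$, then $\ell_\maG\gtrsim1$, by Theorem \ref{thm.ext} with $V=N=M$. So (i) applies to the reduction of $\maG$ to $M\smallsetminus L$, for every center $L$. This recovers the integrability of $[[A:L]]$ obtained in \cite{Nistor,DS}. When $[[\maG:L]]$ is Hausdorff, it has the same $d$-connected part as our canonical extension.
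\end{remark}

\subsection{Tame centers}

\begin{theorem}\label{thm.tame}
Let $L$ be an $A$-tame center. Every Lie groupoid integrating $A|_{M\smallsetminus L}$ extends to a Lie groupoid integrating $[[A:L]]$. In particular, $[[A:L]]$ is integrable if, and only if, $A|_{M\smallsetminus L}$ is. If $L$ has codimension at least three, this happens if, and only if, $A$ is integrable.
\end{theorem}

\begin{proof}
Write $A|_U=\pi\pullback C$. The isotropy Lie algebra at $y\in U$ is that of $C$ at $\pi(y)$. After shrinking $U$, we may choose the metrics so that this identification is isometric. A compactly supported $\pi$-vertical vector field $X$ on $U$, with time one flow $\phi$, defines a section $\xi=(0,X)$ of $A$. The time one flow of $\xi$ is the automorphism $(c,Y)\mapsto(c,\phi_*Y)$, extended by the identity outside $U$. It is isometric on isotropy Lie algebras.

Let $\maH$ integrate $A|_{M\smallsetminus L}$. If $X$ is supported away from $L$, this automorphism is $\Ad(e^\xi)$, so $\ell_\maH\circ\phi=\ell_\maH$. Thus $\ell_\maH$ is constant on the open rays of $U$. It is locally bounded below on $M\smallsetminus L$, in particular on a sphere bundle in $U$. Hence $\ell_\maH\gtrsim1$ on $M$, and Theorem \ref{thm.criterion}(i) applies.

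Suppose in addition that $L$ has codimension at least three. Since $L$ is transverse to each leaf $\maO$, the set $\maO\smallsetminus L$ is connected and $\pi_2(\maO\smallsetminus L)\to\pi_2(\maO)$ is onto. So, on $M^\circ\smallsetminus L$,
\[
\nu_{A|_{M^\circ}}=\nu_{A|_{M^\circ\smallsetminus L}}\ge\ell_\maH\gtrsim1.
\]
The above automorphisms show that $\nu_{A|_{M^\circ}}$ is constant on the fibers of $\pi$. So the bound holds on all of $M^\circ$, and $A$ is integrable by Corollary \ref{cor.dense}. The remaining implications follow by reducing groupoids to $M\smallsetminus L$.
\end{proof}

\subsection{Lie's third theorem after one desingularization}

\begin{definition}\label{def.simple}
We say that $A$ has \emph{locally $2$-connected leaves} if there are a dense, open, invariant set $V\subset M^\circ$ and a basis $\mathcal B$ of the topology of $M$ such that, for each $U\in\mathcal B$, all leaves of $A|_{U\cap V}$ have trivial $\pi_1$ and $\pi_2$.
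\end{definition}

Regular Lie algebroids have this property, as one sees by using foliation boxes. So do all Lie algebroids that are transitive over $M^\circ$.

\begin{theorem}\label{thm.main}
Let $A\to M$ be a regular Lie algebroid or, more generally, one with locally $2$-connected leaves. Then there is a center $L$ of codimension two such that $[[A:L]]$ is integrable. The center depends only on the leaves of $A$, and its components can be taken compact and subordinate to any given open cover. The same is true with $L$ of codimension one.
\end{theorem}

\begin{proof}
Let $V$ and $\mathcal B$ be as in Definition \ref{def.simple}. By paracompactness, there are arbitrarily fine covers $\maU\subset\mathcal B$ such that, for each $U\in\maU$, the union of the members of $\maU$ that meet $U$ lies in a member of $\mathcal B$. Let $L$ be given by Theorem \ref{thm.thin} for such a cover.

Let $\maO\subset V$ be a leaf, and let $f:S^2\to\maO\smallsetminus L$ be continuous for the leaf topology. We show that $f$ is null-homotopic in $\maO$. Take a circle system as in Theorem \ref{thm.thin}(ii). Each circle is mapped into a leaf of $A|_{U\cap V}$ for some $U\in\maU$, and so it bounds a disc in that leaf. This extends $f$ to a map $P\to\maO$, where $P$ is $S^2$ with one disc attached along each circle.

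Each piece, together with the discs on its boundary circles, is a $2$-sphere in $P$. By the choice of $\maU$, this sphere is mapped into a leaf of $A|_{U'\cap V}$ for some $U'\in\mathcal B$, so it is null-homotopic in $\maO$. The space $P$ is simply connected, and these spheres generate $H_2(P)=\pi_2(P)$. Hence $f$ is null-homotopic in $\maO$.

By naturality, all the homomorphisms $\partial$ of $A|_{V\smallsetminus L}$ are trivial, so $\nu_{A|_{V\smallsetminus L}}=\infty$. The set $V\smallsetminus L$ is dense, open and $[[A:L]]$-invariant in the interior of $[M:L]$. Corollary \ref{cor.dense} finishes the proof.
\end{proof}

Every center is transverse to the anchor of a transitive Lie algebroid. We thus obtain the following statement in the tame setting of \cite{Nistor}.

\begin{corollary}
Every manifold $M$ without boundary contains a closed submanifold $L$ of codimension two such that, for all transitive Lie algebroids $A\to M$, the submanifold $L$ is $A$-tame and $[[A:L]]$ is integrable.
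\end{corollary}

\section{Examples and extensions}\label{sec.examples}

\subsection{Sharpness}
Let $\omega$ be an area form of total area one on $S^2$. We use the notation of Example \ref{ex.twist}.

\begin{example}
Theorem \ref{thm.tame} needs tameness. Let $M=S^2\times\RR^m$ be foliated by the spheres, let $L=S^2\times\{0\}$, and let $A=F\oplus_{h\omega}\RR^m$ with $h:\RR^m\to\RR^m$ smooth. The monodromy group over $y\in\RR^m$ is $\ZZ h(y)$. We apply Theorems \ref{thm.CF} and \ref{thm.criterion}. For $h(y)=y$, the algebroid $[[A:L]]$ is integrable and $A$ is not, whatever the codimension $m$. For $h(y)=|y|^2y$, the algebroid $A|_{M\smallsetminus L}$ is integrable and $[[A:L]]$ is not.
\end{example}

\begin{example}
The codimension in Theorem \ref{thm.main} cannot be raised. On $M=S^2\times S^2$, the form $\beta=\omega\oplus\sqrt2\,\omega$ has a dense group of periods. So the transitive Lie algebroid $TM\oplus_\beta\RR$ is not integrable. All centers are tame, so by Theorem \ref{thm.tame} no center of codimension at least three makes it integrable.
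\end{example}

\begin{example}
The center in Theorem \ref{thm.main} cannot always be tame. Let $F$ be the foliation by the fibers of the $S^2$-bundle $p:\CC P^3\to S^4$. Let $\beta$ be the Fubini--Study form and let $h$ be a coordinate function on $S^4\subset\RR^5$. The regular Lie algebroid $F\oplus_{(h\circ p)\beta}\RR$ has arbitrarily small non-zero periods, so it is not integrable.

A component of a tame center would be transverse to the fibers. Since $S^4$ is simply connected, it would be a bundle over $S^4$ with fiber a point or a circle. Such a bundle is trivial, so $p$ would have a section. This is impossible, because $\pi_4(\CC P^3)=0$. So only the empty center is tame.
\end{example}

\subsection{A Lie algebroid with no integrable iterated desingularization}

\begin{theorem}\label{thm.counter}
Every manifold $M$ of dimension $n\ge3$ carries a Lie algebroid of rank three that is not integrable after any finite sequence of desingularizations along centers.
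\end{theorem}

\begin{proof}
Embed $S^2\times\RR^{n-2}$ as an open subset of the open unit cube. The Lie algebroid $F\oplus_{y_1\omega}\RR$ over it is trivial as a vector bundle, and it is not integrable over any neighborhood of $\{y=0\}$. Multiply its bracket and anchor by a compactly supported function of $y$ that equals one near $0$. This function is constant on the leaves, so the result is a Lie algebroid. Extending by zero gives a non-integrable structure $B_0$ on the trivial bundle of rank three, with compact support in the open cube.

In an interior chart of $M$, choose for all large $j$ disjoint cubes $Q_j$ of side $2^{-j}$ that converge to a point. Divide $Q_j$ into $2^{n^2j}$ cells of side $\epsilon_j=2^{-(n+1)j}$. Put in each cell a copy of $B_0$, with bracket and anchor multiplied by a constant $c_j>0$. This does not change its isomorphism class. If $c_j\to0$ fast enough, extension by zero gives a smooth Lie algebroid $A$ over $M$.

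Consider a finite sequence of desingularizations, and let $Z\subset M$ be the union of the images of the centers. The centers are closed and have dimension at most $n-1$, and the blow-down maps are smooth and proper. So the part of $Z$ in a compact set is covered by finitely many Lipschitz images of $(n-1)$-cubes. Therefore $Z$ meets only $O(\epsilon_j^{1-n})=O(2^{(n^2-1)j})$ cells of $Q_j$, and it misses some cell when $j$ is large. Over the interior of that cell, the iterated desingularization is isomorphic to $B_0$. Hence it is not integrable.
\end{proof}

\subsection{Positive results for singular Lie algebroids}
The obstruction in Theorem \ref{thm.counter} is local. In the absence of local obstructions, a few desingularizations always suffice.

\begin{proposition}
Let $n=\dim M$, and assume that $A$ is integrable over a neighborhood of each point. Then $A$ becomes integrable after at most $\lceil\log_2(n+1)\rceil$ desingularizations along hypersurfaces.
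\end{proposition}

\begin{proof}
Using families of disjoint open sets as in the proof of Theorem \ref{thm.thin}, we cover $M$ by $2^k$ open sets over which $A$ is integrable, where $k=\lceil\log_2(n+1)\rceil$. Let $W'$ and $W''$ be the unions of the two halves of this cover. Choose a smooth $\chi$ that equals $0$ outside $W'$ and $1$ outside $W''$. Let $L=\chi^{-1}(a)$, where $a\in(0,1)$ is a regular value on every open face.

Then $[M:L]$ is the disjoint union of $\{\chi\ge a\}\subset W'$ and $\{\chi\le a\}\subset W''$. By Remark \ref{rem.recover}, it is covered by $2^{k-1}$ open sets over which $[[A:L]]$ is integrable. We conclude by induction on $k$.
\end{proof}

No assumption at all is needed if we also rescale along the singular set and let the center accumulate there.

\begin{proposition}
Let $A\to M$ be any Lie algebroid, and let $V\subset M^\circ$ be the dense open set on which the anchor has locally constant rank. There is a closed submanifold $L$ of $V$, of codimension two, such that $fA$ is integrable for every smooth function $f$ on $M$ with zero set $(M\smallsetminus V)\cup L$.
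\end{proposition}

\begin{proof}
The proof of Theorem \ref{thm.main}, applied to $A|_V$, gives $L$ with $\nu_{A|_{V\smallsetminus L}}=\infty$. The set $V\smallsetminus L$ is dense, open and $fA$-invariant, and $fA\simeq A$ over it. Apply Corollary \ref{cor.dense}.
\end{proof}

The Lie algebroid of Theorem \ref{thm.counter} is not real analytic. We do not know whether every real analytic Lie algebroid over a compact manifold becomes integrable after finitely many desingularizations.

\end{document}
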